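# A short proof of Woodroofe's cubical convex ear decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodroofe proved that the $d$-divisible partition lattice has an EL-ced, and hence a convex ear decomposition. He also proved that the coset lattice of a finite group has a convex ear decomposition exactly when the group is relatively complemented. We derive both decompositions from one lemma, in which the gluing of the ears is checked only in codimension one. We also give a short proof of his theorem on convex ear decompositions of poset products.

## 1. Introduction

All objects are finite. For a bounded poset $P$, let $|P|$ be the order complex of $P\setminus\{\hat0,\hat1\}$.

A *convex ear decomposition* (ced) [C] of a pure $(r-1)$-dimensional complex is a covering by subcomplexes $\Delta_1,\dots,\Delta_m$ such that:

- each $\Delta_s$ is isomorphic to a subcomplex of the boundary of a simplicial $r$-polytope;
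- $\Delta_1$ is an $(r-1)$-sphere;
- for $s>1$, $\Delta_s$ is an $(r-1)$-ball and $\Delta_s\cap\bigcup_{t<s}\Delta_t=\partial\Delta_s$.

A ced of $P$ means a ced of $|P|$. The stronger notion of an EL-ced is recalled in §2.

For $d\mid n$, let $\Pi_n^d$ be the lattice of partitions of $[n]$ with all block sizes divisible by $d$, with $\hat0$ adjoined if $d>1$. The coset lattice $\mathfrak C(G)$ consists of $\emptyset$ and all cosets of subgroups of $G$. A group is *relatively complemented* if every interval of its subgroup lattice is complemented.

We reprove Theorems 1.1, 1.2 and 1.4 of Woodroofe [W].

**Theorem A.** *$\Pi_n^d$ has an EL-ced, and its ears form a ced.*

**Theorem B.** *$\mathfrak C(G)$ has a ced if and only if $G$ is relatively complemented.*

**Theorem C.** *If bounded posets $P_1,P_2$ have ceds, so do their direct product and their upper and lower reduced products.*

As in [W, Theorem 3.8], the labeling in Theorem A is read from the top down. We do not revisit the supplementary result on product CL-labelings, [W, Theorem 1.6].

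### Previous work

The proofs in [W] are the only ones I know of these theorems. Swartz [Sw, §1] credits Schweig with a ced of $\Pi_n^d$ for $d\ge3$. Schweig's later criterion [Sc, Theorem 3.1] concerns unions of Boolean lattices, and the recent decompositions in [CFL] concern geometric lattices.

We keep Wachs's cubes in $\Pi_n^d$ [Wa], Woodroofe's labeling of $\Pi_n^d$, and his use of cubes and distinguished complements in $\mathfrak C(G)$. Shelling an ear in reverse lexicographic order is due to Nyman and Swartz [NS]. Rising completions are used to control overlaps of ears in [Sc]. Everything we need about these constructions is proved below.

### What is new

1. **One criterion serves both lattices.** Lemma 1 replaces the boundary axiom, which concerns all chains, by a condition on chains missing one element. The criterion of [W] does not cover its coset construction, which needs separate shelling and boundary arguments there.
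2. **One extremal word locates every chain of partitions.** Lemma 3 replaces the sorting algorithm, the structure theorem for ears and the boundary case analysis in [W, 3.10, 3.11, 3.14]. Permutations with prescribed descent set, Wachs's theorem and the theory of supersolvable lattices are not needed.
3. **Coset ears are read off from the labels.** We label by cosets rather than by signed integers. This removes the patterns, the two families of subposets and the chain-extension argument of [W, §4.3]. The converse uses no Cohen–Macaulay theory.
4. **Products come from subdividing edges of a join.** This replaces the multistage subdivisions of polytopes and the separate topological argument of [W, §§5.1–5.2].

Apart from textbook material, we use two classical facts, both also used in [W]. A *ridge* is a face of codimension one. A *shelling* of a pure complex is an ordering of its facets in which each facet has a unique minimal face lying in no earlier facet.

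- **[DK, Proposition 1.2].** Suppose that every ridge of a pure shellable complex lies in at most two facets. If every ridge lies in two, the complex is a sphere. Otherwise it is a ball, whose boundary is generated by the ridges lying in one facet.
- **[ES].** Stellar and barycentric subdivisions of polytope boundaries are isomorphic to polytope boundaries.

## 2. The ear lemma

Let $P$ be bounded and graded. We ignore the trivial case in which its proper part is empty. *Chains* always contain $\hat0$ and $\hat1$, and are identified with faces of $|P|$. A *completion* of a chain is a maximal chain containing it.

A *step* is a cover relation $y\gtrdot z$, traversed downward, and a *path* is a sequence of consecutive steps. Label the steps by elements of a totally ordered set. A path is *rising* if its labels strictly increase, and *falling* if they weakly decrease. An *ascent* is an element of a path at which the label strictly increases.

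The labeling is a (dual) *EL-labeling* if for all $x<y$ there is exactly one rising path from $y$ to $x$, and it lexicographically precedes all other paths from $y$ to $x$. Filling each gap of a chain $\sigma$ with its rising path gives the *rising completion* $\sigma^\uparrow$.

Let $\Sigma_1,\dots,\Sigma_m$ be subposets of the same rank as $P$. Let $\Delta_s$ be generated by the maximal chains of $\Sigma_s$ that lie in no earlier $\Sigma_t$. The sequence is an *EL-ced* [W, §2.5], with respect to a given EL-labeling, if the following hold.

- *(polytope)* Each $\Sigma_s$ is the face lattice of a polytope.
- *(union)* Every chain lies in some $\Sigma_s$.
- *(desc)* For all $s$ and $x<y$, at most one falling path from $y$ to $x$ lies in $\Delta_s$.
- *(bdry)* A chain in $\Delta_s\cap\Delta_t$ with $t<s$ has a completion in $\Sigma_s$ that is not in $\Delta_s$.

**Lemma 1.** *Let $P$ have an EL-labeling. Partition its maximal chains into nonempty classes $E_1,\dots,E_m$, and let $\Delta_s$ be generated by $E_s$. Suppose:*

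- **(E1)** *The chains of $E_s$ lie in a subposet $\Sigma_s$ that is the face lattice of a polytope.*
- **(E2)** *For each ridge, the first class containing a completion of it contains the rising completion and at least one other.*
- **(E3)** *For all $s$ and $x<y$, at most one falling path from $y$ to $x$ lies in $\Delta_s$.*

*Then $\Delta_1,\dots,\Delta_m$ is a ced. If, in addition, every maximal chain of $\Sigma_s$ belongs to $E_1\cup\dots\cup E_s$ for each $s$, then $\Sigma_1,\dots,\Sigma_m$ is an EL-ced with these ears.*

*Proof.* By (E1), $\Delta_s$ lies in the barycentric subdivision of a polytope boundary of the same dimension. Put $U=\bigcup_{t<s}\Delta_t$.

*Shelling.* List $E_s$ in decreasing lexicographic order of labels, breaking ties arbitrarily. If $c\in E_s$ has an ascent $z$, then $c=(c\setminus z)^\uparrow$. By (E2), $E_s$ contains another completion of $c\setminus z$, and it is listed before $c$. So the first facet containing a face $\sigma$ has all its ascents in $\sigma$. By (E3), applied to the gaps of $\sigma$, no other facet containing $\sigma$ has this property. Thus the new faces of $c$ are exactly those containing all its ascents, and the list is a shelling.

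*Ridges.* By (E3), a ridge of $\Delta_s$ has at most one completion in $E_s$ other than the rising one. By (E2), it therefore has exactly one completion in $E_s$ if it lies in $U$, and exactly two otherwise.

*Every $\sigma\in\Delta_s\cap U$ lies in a ridge belonging to $\Delta_s\cap U$.* Given a completion $c\ne\sigma^\uparrow$ of $\sigma$, choose a non-ascent $z\in c\setminus\sigma$ and replace $c$ by $(c\setminus z)^\uparrow$. This move lowers the label sequence, so repeating it leads to $\sigma^\uparrow$. By (E2), it never leads to a later class. Starting from a completion in $U$ shows that $\sigma^\uparrow\in U$. Starting from one in $E_s$, some move must therefore leave $E_s$ for an earlier class. Its ridge $c\setminus z$ is as required.

For $s>1$, the empty face lies in $\Delta_s\cap U$, so some ridge does too. By [DK], $\Delta_1$ is a sphere and each later $\Delta_s$ is a ball with boundary $\Delta_s\cap U$.

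Under the additional hypothesis, $E_s$ is precisely the set of new maximal chains of $\Sigma_s$, and only (bdry) remains to be checked. A face of $\Delta_s\cap U$ lies in a ridge with exactly one completion in $E_s$. That ridge has two completions in the face lattice $\Sigma_s$. ∎

## 3. Proof of Theorem A

Assume $d\ge2$ until the last paragraph of this section. Regard $\hat0$ as the partition into singletons. For sets of integers, write $A<B$ if $\max A<\min B$.

### The labeling

A step to $\hat0$ gets label $0$. Any other step splits one block into parts $A,B$ with $\max A<\max B$. It gets label $-\max A$ if $A<B$, and $+\max A$ otherwise.

**Lemma 2.** *This is an EL-labeling. Moreover, if the $x$-blocks inside each $y$-block are listed by increasing maxima, then every block on the rising path from $y$ to $x$ is a union of consecutive $x$-blocks.*

*Proof.* First let $x\neq\hat0$. A *mark* is a number that is the maximum of an $x$-block but not of a $y$-block. Each step creates one new block maximum, so the absolute values of the labels on any path from $y$ to $x$ are the marks, each once.

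Call a mark $b$ in the $y$-block $Y$ *clean* if $Y_b=Y\cap[1,b]$ is a union of $x$-blocks. Among the steps from $y$ toward $x$:

1. The negative steps are those that split off $Y_b$ for a clean mark $b$. Such a step has label $-b$.
2. If $b$ is the least mark, exactly one step has label $\pm b$. It splits off the $x$-block containing $b$.

A step of either kind changes the set $Y_{b'}$ of another mark only by deleting whole $x$-blocks. So it does not affect whether $b'$ is clean.

In a rising path, a positive label must be the least remaining mark, so every step is of one of these two kinds. The path must therefore use the clean marks in decreasing order, and then the other marks in increasing order. This determines it. Conversely, this recipe gives a rising path, which takes the unique step of least label at each stage.

Now let $x=\hat0$. A rising path has only negative labels before its final $0$. So it passes through the atom $a$ obtained by sorting each block of $y$ and chopping it into runs of length $d$. All marks between $y$ and $a$ are clean, and every negative step from $y$ stays above $a$. The first case therefore gives existence, uniqueness and lexicographic minimality.

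Finally, steps of both kinds split off an initial segment of the list of sub-blocks. This gives the last assertion. ∎

### The cubes

A *word* is a permutation $u=u_1\cdots u_n$ of $[n]$. Its *joints* are the disjoint pairs of positions $\{id,id+1\}$, for $0<i<n/d$. A *frame* is an equivalence class of words under swaps within joints.

A partition *fits* $u$ if each block occupies consecutive positions, and a chain fits $u$ if all its members do. For a frame $Q$, let $\Sigma_Q$ consist of the elements of $\Pi_n^d$ that fit some word of $Q$.

As $u$ ranges over $Q$, the set $\{u_1,\dots,u_{id}\}$ takes two values, the *cuts* at the $i$th joint. If $x\ne\hat0$ fits $u\in Q$, then any cut that is a union of $x$-blocks is an initial segment of $u$. Indeed, the other cut at the $i$th joint separates $u_{id-1}$ from $u_{id}$, and these lie in one block of $x$.

Thus the elements of $\Sigma_Q\setminus\{\hat0\}$ correspond bijectively to choices of at most one cut at each joint, and refining means adding cuts. So $\Sigma_Q$ is the face lattice of an $(n/d-1)$-cube. Also, a chain lies in $\Sigma_Q$ exactly when it fits a word of $Q$: take any word fitted by its least member above $\hat0$.

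Say that $u$ *precedes* $v$ if $u$ has the larger letter at the last position where they differ. The first word $u^*$ in the frame of $u$ is obtained by making every joint increasing. Order the frames by their first words.

Every chain $\sigma$ fits some word, since its blocks are nested or disjoint. Let $w(\sigma)$ be the first such word. Then:

> **(∗)** In $w(\sigma)$, every block occurring in $\sigma$ ends with its maximum. For consecutive members $x<y$ of $\sigma$, the $x$-blocks in each $y$-block appear by increasing maxima.

This follows by induction up the chain, starting from the singletons. If the $x$-blocks end with their maxima and two adjacent ones in a $y$-block are out of order, exchanging them gives an earlier word that $\sigma$ fits.

**Lemma 3.** *The first frame $Q$ with $\sigma\subseteq\Sigma_Q$ is the frame of $w(\sigma)$. Its cube also contains $\sigma^\uparrow$.*

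*Proof.* By (∗) and Lemma 2, $\sigma^\uparrow$ fits $w=w(\sigma)$.

Take another frame whose cube contains $\sigma$, and let $u$ be the first word in it that $\sigma$ fits. At the last position $j$ where $u$ and $w$ differ, we have $w_j>u_j$. We show that $w^*$ precedes $u^*$. This is clear if $j$ is in no joint.

If $j$ is the left position of a joint, then $w_{j+1}=u_{j+1}$. After sorting, the pair in $w$ is entrywise at least the pair in $u$, and is different from it, as required.

Suppose $j$ is the right position of a joint, and let $x$ be the least member of $\sigma$ above $\hat0$. Since $d\nmid j$, positions $j$ and $j+1$ lie in one $x$-block. The words agree after $j$, so this is the same block, in the same positions, in both words. As $u_j\ne w_j$, it also occupies position $j-1$. Swapping two letters of this block preserves fitting, so by the choice of $u$ and $w$ the joint is already increasing in both. Hence $w^*_j=w_j>u_j=u^*_j$. ∎

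Let $E_Q$ be the set of maximal chains whose first cube is $\Sigma_Q$, and discard the frames for which it is empty. Condition (E1) and the additional hypothesis of Lemma 1 hold by definition. The first cube containing a ridge contains two completions of it, and by Lemma 3 one of them is the rising completion. This is (E2).

### Falling paths

It remains to check (E3). Let $f$ be a falling path from $y$ to $x$ inside some $c\in E_Q$. By Lemma 3, $w(c)\in Q$.

Suppose $x\ne\hat0$. The cuts made by $f$ are those of $x$ that are not cuts of $y$. Each lies between two adjacent $x$-blocks $A,B$ of $w(c)$, with $A$ on the left. By (∗), its label is $\pm\max A$. We claim that

$$\text{the label is negative if and only if } A<B. \tag{1}$$

"Only if" is clear. Suppose $A<B$ but the label is positive. Then the right part of the split contains a letter smaller than $\max A$. Let $D$ be the leftmost $x$-block of that part containing such a letter. Since $D\ne B$, the block $C$ just before $D$ is also in the right part, and
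$$\max C>\max A>\min D.$$
The later step cutting between $C$ and $D$ thus has label $+\max C>\max A$. This is impossible in a falling path, which proves (1).

So $x$, $y$ and $Q$ determine the cuts and their labels. The labels are distinct and must occur in decreasing order, so $f$ is determined.

If $x=\hat0$, let $a$ be the atom on $f$. All labels before the final $0$ are positive. By (1), adjacent $a$-blocks $A,B$ within a $y$-block satisfy $\max A>\min B$. By (∗), these two numbers are the letters of the joint between $A$ and $B$. So at every joint not cut by $y$, the atom $a$ uses the cut containing the larger letter. This determines $a$, and hence $f$. Lemma 1 now proves Theorem A for $d\geq 2$.

For $d=1$, use the same proof without signs or joints. Label every split by $\max A$, and let $\Sigma_u$ be the Boolean lattice of partitions fitting $u$. In Lemma 2 only steps of the second kind occur. The first assertion of Lemma 3 is the definition of $w(\sigma)$, and in (E3) there are no signs to determine. ∎

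## 4. Proof of Theorem B

### Necessity

In a ced, a ridge is not on the boundary of the first $\Delta_s$ containing it, so it lies in at least two facets. Thus if $\mathfrak C(G)$ has a ced, it has no three-element interval. Neither does its interval $[\{1\},G]$, which is the subgroup lattice.

A finite lattice with no three-element interval is relatively complemented (Björner [B2]). To see this, take $a<x<b$ and induct on the size of $[a,b]$. If $x<y<b$ for some $y$, choose a complement $z$ of $x$ in $[a,y]$. Then $z>a$, so $y$ has a complement $t$ in $[z,b]$. Now
$$x\vee t=y\vee t=b,\qquad x\wedge t=x\wedge z=a.$$
The case $a<y<x$ is dual. Otherwise $a\lessdot x\lessdot b$, and any fourth element of $[a,b]$ is a complement of $x$.

### Walls

Now let $G$ be relatively complemented. It has a series of normal subgroups
$$G=N_0>N_1>\dots>N_k=1$$
with prime indices $p_i=|N_{i-1}:N_i|$. This is classical (Zacher; see [Sm, §3.3]), and we recall a proof.

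Normality is transitive among subgroups of $G$: if $H\trianglelefteq K\trianglelefteq L$, a complement $C$ of $K$ in $[H,L]$ normalizes $C\cap K=H$, so $H\trianglelefteq L$. Let $S$ be a Sylow subgroup for the least prime $p$ dividing $|G|$. Its Frattini subgroup has a complement and is therefore trivial, so $S$ is elementary abelian. Its normalizer normalizes each subgroup of $S$ of order $p$, and centralizes it because $p$ is least. Thus $S$ is central in its normalizer, and Burnside's transfer theorem gives a normal $p$-complement. By induction $G$ is solvable, and by transitivity any composition series will do.

For a coset $x=Hg$, put
$$T(x)=\{i: H\cap N_{i-1}\ne H\cap N_i\}.$$
Then $|x|=\prod_{i\in T(x)}p_i$, and $x\subsetneq y$ implies $T(x)\subsetneq T(y)$. A *wall of type $i$* is a coset $h$ with $T(h)=[k]\setminus\{i\}$.

**Lemma 4.** *Let $x=Kg\subseteq y=Hg$ be cosets.*

- (a) *If $i\in T(y)$ and $h$ is a wall of type $i$, then $y\cap h$ is a coset and $T(y\cap h)=T(y)\setminus\{i\}$.*
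- (b) *If $i\notin T(x)$, then some wall of type $i$ contains $x$.*
- (c) *If $i=\min(T(y)\setminus T(x))$, then only one coset $z$ between $x$ and $y$ has $T(z)=T(y)\setminus\{i\}$.*

*Proof.* (a) Let $h$ be a right coset of $M$. Since $T(H\cap M)\subseteq T(H)\setminus\{i\}$, we have $|H:H\cap M|\ge p_i=|G:M|$. So equality holds in both, and $MH=G$. In particular, the two cosets meet.

(b) We have $|KN_{i-1}:KN_i|=p_i$. Let $M$ be a complement of $KN_{i-1}$ in $[KN_i,G]$. Then $MN_{i-1}=G$, so $M$ has index $p_i$. It contains $N_i$ but not $N_{i-1}$, so $i\notin T(M)$. Hence $Mg$ is the required wall.

(c) Write $z=Zg$. Comparing orders gives $Z\cap N_i=H\cap N_i$, so $Z$ contains the subgroup $Z'=K(H\cap N_i)$. The set $T(Z')$ contains $T(x)$ and all elements of $T(y)$ greater than $i$. So it contains $T(z)$, and $Z=Z'$. ∎

By (a) and (b), each step $y\gtrdot z\ne\emptyset$ removes one element $i$ from $T(y)$, called its *type*. Moreover, $z=y\cap h$ for every wall $h\supseteq z$ of type $i$. In particular, $\mathfrak C(G)$ is graded.

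### The labeling

For each $i$, fix two distinct walls $o_i,o_i'$ of type $i$ that are right cosets of the same subgroup. Totally order the walls and a symbol $0$ so that
$$o_1<\dots<o_k<0<(\text{other walls of type }1)<\dots<(\text{other walls of type }k),$$
with $o_i'$ first among the other walls of type $i$.

Label a step $y\gtrdot z$ of type $i$ by the least wall of type $i$ containing $z$. Label steps to $\emptyset$ by $0$. This adapts Björner's minimal labeling [B1]. A path is determined by its starting point and its labels.

For $\emptyset\ne x\subsetneq y$ and $i\in T(y)\setminus T(x)$, let $h_i$ be the least wall of type $i$ containing $x$. The definition gives:

> **(∗∗)** On any path from $y$ to $x$, the label of type $i$ is at least $h_i$. Intersecting $y$ with the walls $h_i$ in any order gives a path to $x$ with exactly these labels.

The increasing order gives a rising path that is lexicographically first. Every rising path has these same labels. Indeed, a label $o_i$ must equal $h_i$. A label of type $i$ greater than $0$ is followed only by larger types, so by Lemma 4(c) its step is intersection with $h_i$.

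A rising path from $y$ to $\emptyset$ must intersect with the walls $o_i$, $i\in T(y)$, in increasing order. This path exists by Lemma 4(a), and is lexicographically first. So we have an EL-labeling.

### The ears

The *key* of a maximal chain is $(g_1,\dots,g_k)$, where $g_i$ is its label of type $i$, except that $o_i'$ is recorded as $o_i$. Group the maximal chains by key, and order the keys lexicographically. We check the hypotheses of Lemma 1.

**(E1)** Pair each $g_i$ with another right coset of the same subgroup, choosing $o_i'$ if $g_i=o_i$. By Lemma 4(a), an intersection of at most one wall from each pair is nonempty and lies in none of the remaining walls of these pairs. These intersections, together with $\emptyset$, therefore form the face lattice of a $k$-cube. It contains every chain with the given key.

**(E2)** Let the gap of the ridge run from $y$ to $x$. If $x\ne\emptyset$, then (∗∗) gives two completions that minimize both missing labels, and one of them is the rising completion. If $x=\emptyset$, then $T(y)=\{i\}$ for some $i$. The rising completion through $y\cap o_i$ and the completion through $y\cap o_i'$ both have the least possible key.

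**(E3)** The key determines the labels of a falling path from $y$ to $x$, except for choices between $o_i$ and $o_i'$. If $x\ne\emptyset$, at most one of these two walls contains $x$. If $x=\emptyset$, the path ends with label $0$, so it cannot use $o_i$. Thus the labels are determined, and so is their order.

Lemma 1 now gives a ced of $\mathfrak C(G)$. ∎

## 5. Proof of Theorem C

The upper reduced product is $\big((P_1\setminus\hat1)\times(P_2\setminus\hat1)\big)\cup\{\hat1\}$. The lower reduced product is defined dually, so it needs no separate treatment.

Two elementary operations preserve the existence of a ced.

*Joins.* Given ceds $(K_s)$ and $(L_t)$, order the joins $K_s*L_t$ lexicographically. A join of simplicial polytope boundaries is the boundary of their free sum. The first piece is a sphere. The others are balls with boundary $(\partial K_s*L_t)\cup(K_s*\partial L_t)$, where a term involving the boundary of a sphere is omitted. A face $\sigma\cup\tau$ of $K_s*L_t$ lies in an earlier piece exactly when $\sigma$ or $\tau$ does, that is, exactly when it lies in this boundary.

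*Stellar subdivisions.* Subdivide every piece containing the chosen face. The underlying spaces and their intersections do not change, and the polytope condition is preserved by [ES].

Theorem C therefore follows from the next lemma. Similar edge subdivisions are used for Bier posets in [BPSZ].

**Lemma 5.** *The order complex of the upper reduced product is obtained from $|P_1|*|P_2|$ by stellar subdivisions of edges. That of the direct product is obtained in the same way from $|P_1|*|P_2|*S^0$.*

*Proof.* Let $R$ be the proper part of the product. Identify the vertices of the join with the elements $(x,\hat0)$ and $(\hat0,y)$ of $R$. In the direct product, the points of $S^0$ are $(\hat1,\hat0)$ and $(\hat0,\hat1)$. Call the remaining elements of $R$ *mixed*.

The join is flag, meaning that its faces are the cliques of its graph. Its edges are the comparable pairs, together with one *extra* edge $\{(x,\hat0),(\hat0,y)\}$ for each mixed $(x,y)$. Subdivide the extra edges along a reverse linear extension of the mixed elements, naming each new vertex $(x,y)$.

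Subdividing an edge preserves flagness. It deletes that edge, and joins the new vertex to the two endpoints and their common neighbors.

We claim that at every stage the edges are the comparable pairs of vertices present, together with the untreated extra edges. Assume this when $(x,y)$ is reached. The common neighbors of $(x,\hat0)$ and $(\hat0,y)$ are then the mixed elements above $(x,y)$, the vertices $(x',\hat0)$ with $x'<x$, and the vertices $(\hat0,y')$ with $y'<y$. With the two endpoints, these are exactly the vertices present that are comparable to $(x,y)$. This proves the claim.

At the end we have the clique complex of the comparability graph of $R$, which is its order complex. ∎
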